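\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\defined}{\triangleq}
\newcommand{\ex}{\mathsf{ex}}
\newcommand{\IA}{I^{\rm A}}
\newcommand{\IS}{I^{\rm S}}
\newcommand{\IM}{I^{\max}}

\title{A Short Proof of the Robustness of\\ Information-Theoretic Privacy Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a privacy mechanism is assessed on the empirical distribution of $n$ samples and then run on data from the true distribution. Diaz, Wang, Calmon, and Sankar proved that, for five families of information measures, its leakage and utility change by $O(1/\sqrt{n})$ with high probability, uniformly over all mechanisms. We give a short proof of their theorem. The main step is to trim a joint distribution so that its marginals lie below those of a nearby one. Little mass is lost, and the ratios that define the measures can then be compared over a common denominator. Every case of the theorem follows, with a constant no larger than the original. For $f$-information the inverse of the smallest marginal probability no longer multiplies the Lipschitz constant of $f$, and for maximal $\alpha$-leakage a power of the alphabet size disappears.
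\end{abstract}

\section{Introduction}

A curator who releases a feature $X$ may also reveal a sensitive feature $S$ correlated with it. The usual remedy is to release the output $Y$ of a channel applied to $X$, called a \emph{privacy mechanism}. The information that $Y$ carries about $S$ is the leakage of the mechanism, and the information that it carries about $X$ is its utility. Both depend on the law of $(S,X)$, which the curator typically knows only through a sample.

Diaz, Wang, Calmon, and Sankar \cite[Theorem~1]{diaz} bounded the error made by computing these quantities from the sample. Their bounds hold for all mechanisms at once, so the mechanism may be chosen after seeing the data. The probabilistic part of their proof is a standard concentration inequality. Most of the work goes into showing that each measure is Lipschitz in the joint distribution.

That work is needed because several of the measures divide the joint distribution by its marginals, so a perturbation moves the numerator and the denominator together. In this paper we first delete the mass by which the marginals of one distribution exceed those of the other. After this step no difference of quotients has to be expanded.

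The rest of this section describes the contributions, earlier work, and notation. Section~\ref{sec:setup} defines the measures and states the theorem. Section~\ref{sec:main} presents the three lemmas behind it, and Section~\ref{sec:end} concludes. The proofs are in Appendix~\ref{app}.

\subsection{Contributions}

We prove all cases of \cite[Theorem~1]{diaz}, for both leakage and utility, under the original hypotheses. The proof in \cite{diaz} has a separate continuity lemma for each of the five families, supported by three auxiliary lemmas. Here one observation about trimming (Lemma~\ref{lem:trim}) leads to one estimate for $f$-information (Lemma~\ref{lem:f}) and one for the other four families together (Lemma~\ref{lem:norm}). We use no lemma from \cite{diaz}, and Hoeffding's inequality is the only estimate that we quote.

The shorter argument also gives better constants, listed in Table~\ref{tab}. For instance, if $m$ is a lower bound on the marginal probabilities, the constant for $\chi^2$-information drops from order $m^{-2}$ to order $m^{-1}$. Example~\ref{ex} shows that the latter is the true order of the Lipschitz constant.

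\subsection{Related Work}

The theorem of \cite{diaz} extends results on $\chi^2$-information by Wang and Calmon \cite{wangcalmon}, and on guessing probability and $f$-information by Wang \emph{et al.}~\cite{wang}. Issa, Wagner, and Kamath \cite{issa} studied the estimation of maximal leakage, and Grosse \emph{et al.}~\cite{grosse} have since treated pointwise maximal leakage. We know of no proof of the complete theorem other than the one in \cite{diaz}.

Several ingredients below are borrowed. From \cite{diaz} we keep the reduction to an $\ell_1$ continuity estimate. Our treatment of guessing probability, of Arimoto's information, and of Sibson's information under a fixed channel is a one-sided form of theirs. Deriving continuity of R\'enyi quantities from the triangle inequality for a mixed norm is also the method of Beigi and Goodarzi \cite{beigi} and of Bluhm \emph{et al.}~\cite{bluhm} in the quantum setting. Sason and Verd\'u \cite[Theorem~27]{sason} bound an $f$-divergence by the Lipschitz constant of $f$ times the $\ell_1$ distance; Lemma~\ref{lem:f} is an estimate of this kind for the difference of two $f$-informations.

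Subnormalized distributions with a dominated marginal are familiar in one-shot information theory; see Anshu \emph{et al.}~\cite{anshu}. The contribution here is to use them as the common step in the continuity estimates for all the measures that divide by a marginal.

\subsection{Notation}

Alphabets are finite, logarithms are natural, and $(t)_+\defined\max\{t,0\}$. Operations and inequalities on matrices indexed by $\calZ\times\calY$ are entrywise. A vector $a$ indexed by $\calZ$ acts on rows and a vector $p$ indexed by $\calY$ acts on columns, so that $(apM)(z,y)=a(z)p(y)M(z,y)$. We write $\sum M$ for the sum of the entries of $M$, and $\|M\|_1\defined\sum|M|$. The \emph{excess} of $M$ over $M'$ is $\ex(M,M')\defined\sum(M-M')_+$. Since $|t|=2(t)_+-t$,
\begin{equation}\label{eq:sym}
\ex(M,M')=\ex(M',M)=\tfrac12\|M-M'\|_1\qquad\text{whenever }\textstyle\sum M=\sum M'.
\end{equation}
By the triangle inequality, passing two distributions through the same channel does not increase their $\ell_1$ distance. Taking marginals is a special case.

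\section{Preliminaries and Problem Setup}\label{sec:setup}

\subsection{Information Leakage Measures}

Let $A$ be a distribution on $\calZ\times\calY$, with marginals $a$ on $\calZ$ and $p$ on $\calY$, and with channel $V=A/a$. For $\alpha\in(1,\infty]$, put
\[
\theta\defined1-\frac1\alpha\in(0,1]\qquad\text{and}\qquad N_\alpha(M)\defined\sum_{y\in\calY}\|M(\cdot,y)\|_\alpha .
\]
The measures studied in \cite{diaz} are
\begin{align*}
P_c(A)&\defined N_\infty(A) &&\text{(probability of correctly guessing)},\\
\IA_\alpha(A)&\defined\theta^{-1}\log\big(N_\alpha(A)/\|a\|_\alpha\big) &&\text{(Arimoto's mutual information)},\\
\IS_\alpha(A)&\defined\theta^{-1}\log N_\alpha(a^{1/\alpha}V)=\theta^{-1}\log N_\alpha(a^{-\theta}A) &&\text{(Sibson's mutual information)},\\
\IM_\alpha(A)&\defined\sup_\pi\IA_\alpha(\pi V)=\theta^{-1}\sup_{v\ge0,\ \|v\|_\alpha=1}\log N_\alpha(vV) &&\text{(maximal $\alpha$-leakage)},\\
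I_f(A)&\defined\sum ap\,f\big(A/(ap)\big) &&\text{($f$-information)}.
\end{align*}
Here $\pi$ ranges over the distributions on $\calZ$, and $v=\pi/\|\pi\|_\alpha$. Liao \emph{et al.}~\cite[Theorem~2]{liao} showed that the operationally defined maximal $\alpha$-leakage equals this supremum when $a>0$. Like \cite{diaz}, we work with the formula. For $\alpha=\infty$ the supremum is attained at $v\equiv1$, so $\IM_\infty=\IS_\infty$.

In $I_f$, terms with $ap=0$ are omitted, and $f:[0,\infty)\to\mathbb{R}$ is Lipschitz on every interval $[0,u]$. Let $L_{f,u}$ be its Lipschitz constant on that interval and $K_{f,u}\defined\sup_{[0,u]}|f|$. The customary assumptions that $f$ is convex and $f(1)=0$ will not be needed.

\subsection{Large Deviations Bounds for Distribution Estimation}

Let $\hat P_n$ be the empirical distribution of $n$ i.i.d.\ samples from a distribution $P$ on $\calS\times\calX$. Fix $\beta\in(0,1)$ and set
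\[
r\defined\sqrt{\frac2n\big(|\calS||\calX|-\log\beta\big)}.
\]
Hoeffding's inequality \cite{hoeffding} states that $\Pr\big(\hat P_n(E)-P(E)\ge t\big)\le e^{-2nt^2}$ for each set $E\subseteq\calS\times\calX$ and each $t>0$. By \eqref{eq:sym}, $\|\hat P_n-P\|_1=2\max_E\big(\hat P_n(E)-P(E)\big)$. A union bound over $E$, as in Weissman \emph{et al.}~\cite{weissman}, therefore gives
\begin{equation}\label{eq:conc}
\Pr\big(\|\hat P_n-P\|_1>r\big)\le2^{|\calS||\calX|}e^{-nr^2/2}\le\beta .
\end{equation}

\subsection{Problem Setup}

Let $(S,X)\sim P$, where $\calS$ and $\calX$ are the supports of $S$ and $X$. A mechanism is a channel $W$ from $\calX$ to an arbitrary finite set $\calY$, and it defines a Markov chain $S\to X\to Y$. For $Z\in\{S,X\}$, with alphabet $\calZ$, let $P_{Z,Y}$ and $\hat P_{Z,Y}$ be the laws of $(Z,Y)$ when $(S,X)$ has law $P$ and $\hat P_n$, respectively. A measure evaluated at these laws quantifies leakage if $Z=S$ and utility if $Z=X$. We assume $|\calZ|\ge2$, since otherwise each measure is constant.

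Let $\hat m_Z$ be the smallest entry of the $Z$-marginal of $\hat P_n$, and put $\overline m_Z\defined(\hat m_Z-r)_+$.

\begin{thm}\label{thm}
With probability at least $1-\beta$, simultaneously for all mechanisms $W$ and all rows $(I,Z,C)$ of Table~\ref{tab},
\[
\big|I(\hat P_{Z,Y})-I(P_{Z,Y})\big|\le C\,r .
\]
A constant that involves division by zero is read as $+\infty$.
\end{thm}

\begin{proof}
See Appendix~\ref{app:thm}.
\end{proof}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{llll}
\toprule
Measure $I$ & $Z$ & Constant $C$ & Constant in \cite[Theorem~1]{diaz}\\
\midrule
$P_c$ & $S,X$ & $1/2$ & $1$\\
$I_f$ & $S,X$ & $5L_{f,1/\overline m_Z}$ & $2K_{f,1/\overline m_Z}+(2/\overline m_Z+1)L_{f,1/\overline m_Z}$\\
$\IA_\alpha$, $1<\alpha\le\infty$ & $S,X$ & $|\calZ|^\theta/\theta$ & $2|\calZ|^\theta/\theta$\\
$\IS_\alpha$, $1<\alpha<\infty$ & $S$ & $1/(\theta\,\overline m_S^{\,\theta})$ & $(2+1/\alpha)/(\theta\,\overline m_S^{\,\theta})$\\
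$\IS_\alpha$, $1<\alpha<\infty$ & $X$ & $1/(2\alpha\theta\,\overline m_X^{\,\theta})$ & $1/(\alpha\theta\,\overline m_X^{\,\theta})$\\
$\IS_\infty=\IM_\infty$ & $S$ & $1/\hat m_S$ & $2/\hat m_S$\\
$\IM_\alpha$, $1<\alpha<\infty$ & $S$ & $1/(\theta\,\hat m_S)$ & $4|\calS|^\theta/(\theta\,\hat m_S)$\\
$\IS_\infty$ and $\IM_\alpha$, $1<\alpha\le\infty$ & $X$ & $0$ & $0$\\
\bottomrule
\end{tabular}
\caption{Constants in the discrepancy bounds. Note that $1/\theta=\alpha/(\alpha-1)$ and $\alpha\theta=\alpha-1$.}
\label{tab}
\end{table}

In every row $C$ is at most the constant in the last column. For $I_f$ this holds because $\overline m_Z\le1/|\calZ|\le1/2$. Thus Theorem~\ref{thm} contains \cite[Theorem~1]{diaz}.

\begin{rem}\label{rem}
For $Z=X$ we follow \cite{diaz} in taking $V=W$ on all of $\calX$, including symbols absent from the sample. If $\IS_\infty$ and $\IM_\alpha$ were instead computed on the observed symbols only, the last row would require $\hat m_X>0$, both here and in \cite{diaz}.
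\end{rem}

\section{Discrepancy of Privacy-Utility Guarantees}\label{sec:main}

This section is deterministic. Let $A$ and $B$ be distributions on $\calZ\times\calY$, with marginals $a,p$ and $b,q$, respectively, and let $\delta\defined\|A-B\|_1$. By \eqref{eq:sym}, each of the pairs $(A,B)$, $(a,b)$, and $(p,q)$ has excess at most $\delta/2$, in either order.

\subsection{Trimming}

Define
\[
\lambda\defined\min\{1,a/b\}\qquad\text{and}\qquad\kappa\defined\min\{1,p/q\},
\]
with value $1$ where the denominator vanishes. Then $\lambda b=\min\{a,b\}$ and $\kappa q=\min\{p,q\}$. Thus $\lambda$ scales down the rows of $B$ that are heavier than those of $A$, and $\kappa$ does the same for columns. Neither operation removes much mass.

\begin{lem}\label{lem:trim}
We have $\|B-\lambda B\|_1\le\delta/2$ and $\|B-\lambda\kappa B\|_1\le\delta$.
\end{lem}

\begin{proof}
See Appendix~\ref{app:trim}.
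\end{proof}

\subsection{$f$-Information}

Trimming each distribution against the other puts both density ratios over the denominator $\min\{a,b\}\min\{p,q\}$. The Lipschitz property of $f$ then applies directly.

\begin{lem}\label{lem:f}
If $a,b\ge m>0$, then $|I_f(A)-I_f(B)|\le5L_{f,1/m}\,\delta$.
\end{lem}

\begin{proof}
See Appendix~\ref{app:f}.
\end{proof}

\subsection{Guessing Probability and the Measures of Order $\alpha$}

The remaining measures apply the monotone norm $N_\alpha$ to a rescaling of the rows of $A$. For them it suffices to trim rows and to bound an excess.

\begin{lem}\label{lem:norm}
Let $\alpha\in(1,\infty]$.
\begin{enumerate}
\item[\rm(a)] $|P_c(A)-P_c(B)|\le\delta/2$.
\item[\rm(b)] $\theta\,|\IA_\alpha(A)-\IA_\alpha(B)|\le|\calZ|^\theta\delta$.
\item[\rm(c)] If $\alpha<\infty$ and $a,b\ge m>0$, then $\theta\,|\IS_\alpha(A)-\IS_\alpha(B)|\le\delta/m^\theta$. If also $A/a=B/b$, the bound improves to $\delta/(2\alpha m^\theta)$.
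\item[\rm(d)] If $a,b>0$, then $\theta\,|\IM_\alpha(A)-\IM_\alpha(B)|\le\delta/\min_z a(z)$.
\end{enumerate}
\end{lem}

\begin{proof}
See Appendix~\ref{app:norm}.
\end{proof}

\begin{example}\label{ex}
For $0<\eta<m\le1/2$, let
\[
A=\begin{pmatrix}1-m&0\\0&m\end{pmatrix}\qquad\text{and}\qquad B=\begin{pmatrix}1-m&0\\ \eta&m-\eta\end{pmatrix},
\]
so that $a=b=(1-m,m)$ and $\delta=2\eta$. For $f(t)=(t-1)^2$, direct computation gives
\[
I_f(A)-I_f(B)=\frac{\eta}{m(1-m+\eta)}\ge\frac{\delta}{2m}.
\]
Lemma~\ref{lem:f} bounds this difference by $10(1-m)\delta/m$, whereas the constant of \cite{diaz} gives $6(1-m)\delta/m^2$. The same pair attains equality in Lemma~\ref{lem:norm}(a). It also satisfies $\IM_\infty(A)-\IM_\infty(B)=-\log(1-\eta/(2m))\ge\delta/(4m)$, so part~(d) is tight up to a factor of $4$ when $\alpha=\infty$.
\end{example}

\section{Concluding Remarks}\label{sec:end}

The discrepancy bounds of \cite{diaz} follow from the fact that little mass must be deleted to push the marginals of a distribution below those of a nearby one. The sample enters only through \eqref{eq:conc}, so Lemmas~\ref{lem:f} and~\ref{lem:norm} apply to any estimator with an $\ell_1$ guarantee. We have not revisited the results of \cite{diaz} on the convergence of optimal mechanisms and on uniform mechanisms. They use the Lipschitz bounds through condition (C.2) of that paper, into which the smaller constants can be substituted.

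\appendix
\section{Proofs}\label{app}

\subsection{Lemma~\ref{lem:trim}}\label{app:trim}

\begin{proof}
Summing along rows gives $\sum(1-\lambda)B=\sum(1-\lambda)b=\ex(b,a)\le\delta/2$. Summing along columns gives $\sum(1-\kappa)B\le\delta/2$ in the same way. Finally, $0\le1-\lambda\kappa\le(1-\lambda)+(1-\kappa)$.
\end{proof}

\subsection{Lemma~\ref{lem:f}}\label{app:f}

\begin{proof}
Let $L=L_{f,1/m}$. Subtracting a constant from $f$ does not change $I_f(A)-I_f(B)$, so we may assume $f(0)=0$. Then $|f(u)|\le Lu$ on $[0,1/m]$. Let $s=A/(ap)$ and $t=B/(bq)$, with $0/0=0$. Their entries lie in $[0,1/m]$ because $A\le p$ and $B\le q$.

Put $w=\min\{a,b\}\min\{p,q\}$. Then $wt=\lambda\kappa B$, so $\|B-wt\|_1\le\delta$ by Lemma~\ref{lem:trim}. Symmetrically $\|A-ws\|_1\le\delta$, and hence $\|ws-wt\|_1\le3\delta$. Since $w\le ap$ and $w\le bq$,
\begin{align*}
|I_f(A)-I_f(B)|&\le\sum(ap-w)|f(s)|+\sum w\,|f(s)-f(t)|+\sum(bq-w)|f(t)|\\
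&\le L\big(\|A-ws\|_1+\|ws-wt\|_1+\|B-wt\|_1\big)\le5L\delta.\qedhere
\end{align*}
\end{proof}

\subsection{Lemma~\ref{lem:norm}}\label{app:norm}

\begin{proof}
Let $M,M'$ be nonzero nonnegative matrices. The norm $N_\alpha$ is monotone on such matrices and is at most $\|\cdot\|_1$. As $M\le M'+(M-M')_+$, it follows that $N_\alpha(M)-N_\alpha(M')\le\ex(M,M')$. For $\alpha=\infty$ this proves (a). The triangle inequality also gives $N_\alpha(M')\ge\|\sum_yM'(\cdot,y)\|_\alpha$, so $\log u\le u-1$ yields
\begin{equation}\label{eq:log}
\log N_\alpha(M)-\log N_\alpha(M')\le\frac{\ex(M,M')}{\|\sum_yM'(\cdot,y)\|_\alpha}.
\end{equation}

For (b), apply \eqref{eq:log}, in both orders, to $A,B$ and to the one-column matrices $a,b$. Each numerator is at most $\delta/2$. Each denominator is $\|a\|_\alpha$ or $\|b\|_\alpha$, which is at least $|\calZ|^{-\theta}$ by H\"older's inequality.

Now suppose $a,b>0$ and let $0\le\tau\le1$. Since $(a/b)^\tau\ge\lambda$,
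\[
a^{-\tau}A-b^{-\tau}B\le a^{-\tau}(A-\lambda B)=a^{-\tau}\big((A-B)+(B-\lambda B)\big).
\]
Taking positive parts, summing, and using Lemma~\ref{lem:trim}, we obtain
\begin{equation}\label{eq:tau}
\ex(a^{-\tau}A,\,b^{-\tau}B)\le\delta/\big(\min\nolimits_z a(z)\big)^{\tau}.
\end{equation}

For (c), take $\tau=\theta$. The row sums of $b^{-\theta}B$ form the vector $b^{1/\alpha}$, whose $\alpha$-norm is $1$. Hence \eqref{eq:log} and \eqref{eq:tau} give the first bound in one direction, and exchanging $A$ and $B$ gives the other. If $A/a=B/b$, the excess in \eqref{eq:tau} equals $\ex(a^{1/\alpha},b^{1/\alpha})$. This is at most $\delta/(2\alpha m^\theta)$, because $u\mapsto u^{1/\alpha}$ is increasing with slope at most $1/(\alpha m^\theta)$ on $[m,1]$.

For (d), take $\tau=1$. The channels $V=A/a$ and $V'=B/b$ both have total mass $|\calZ|$, so \eqref{eq:sym} and \eqref{eq:tau} give $\ex(V',V)=\ex(V,V')\le\delta/\min_za(z)$. If $v\ge0$ and $\|v\|_\alpha=1$, then $v\le1$, so multiplication by $v$ does not increase either excess. Both $vV$ and $vV'$ have row sums $v$. By \eqref{eq:log}, $|\log N_\alpha(vV)-\log N_\alpha(vV')|\le\delta/\min_za(z)$, and taking suprema over $v$ finishes the proof.
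\end{proof}

\subsection{Theorem~\ref{thm}}\label{app:thm}

\begin{proof}
By \eqref{eq:conc}, the event $\|\hat P_n-P\|_1\le r$ has probability at least $1-\beta$. On this event, fix any $W$ and $Z$, and take $A=\hat P_{Z,Y}$ and $B=P_{Z,Y}$. These are the images of $\hat P_n$ and $P$ under the same channel, so $\delta\le r$. Moreover $\min_za(z)=\hat m_Z$, $b>0$, and $a,b\ge\overline m_Z$. If $Z=X$, both $A$ and $B$ have channel $W$. Lemmas~\ref{lem:f} and~\ref{lem:norm}, with $m=\overline m_Z$, now give the first seven rows of Table~\ref{tab} whenever their constants are finite. The last row holds because the measures in it depend only on $W$ (Remark~\ref{rem}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{diaz}
M.~Diaz, H.~Wang, F.~P.~Calmon, and L.~Sankar, ``On the robustness of information-theoretic privacy measures and mechanisms,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, 2020. arXiv:1811.06057.

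\bibitem{wangcalmon}
H.~Wang and F.~P.~Calmon, ``An estimation-theoretic view of privacy,'' in \emph{Proc. Allerton Conf. on Communication, Control, and Computing}, 2017.

\bibitem{wang}
H.~Wang, M.~Diaz, F.~P.~Calmon, and L.~Sankar, ``The utility cost of robust privacy guarantees,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2018. arXiv:1801.05926.

\bibitem{issa}
I.~Issa, A.~B.~Wagner, and S.~Kamath, ``An operational approach to information leakage,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, 2020. arXiv:1807.07878.

\bibitem{grosse}
L.~Grosse, S.~Saeidian, T.~J.~Oechtering, and M.~Skoglund, ``Privacy mechanism design based on empirical distributions,'' arXiv:2509.22428, 2025.

\bibitem{beigi}
S.~Beigi and M.~M.~Goodarzi, ``Operator-valued Schatten spaces and quantum entropies,'' \emph{Lett. Math. Phys.}, vol.~113, 2023.

\bibitem{bluhm}
A.~Bluhm, \'A.~Capel, P.~Gondolf, and T.~M\"obus, ``Unified framework for continuity of sandwiched R\'enyi divergences,'' arXiv:2308.12425, 2023.

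\bibitem{sason}
I.~Sason and S.~Verd\'u, ``$f$-divergence inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016. arXiv:1508.00335.

\bibitem{anshu}
A.~Anshu, M.~Berta, R.~Jain, and M.~Tomamichel, ``Partially smoothed information measures,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, 2020. arXiv:1807.05630.

\bibitem{liao}
J.~Liao, O.~Kosut, L.~Sankar, and F.~P.~Calmon, ``A tunable measure for information leakage,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2018. arXiv:1806.03332.

\bibitem{hoeffding}
W.~Hoeffding, ``Probability inequalities for sums of bounded random variables,'' \emph{J. Amer. Statist. Assoc.}, vol.~58, pp.~13--30, 1963.

\bibitem{weissman}
T.~Weissman, E.~Ordentlich, G.~Seroussi, S.~Verd\'u, and M.~J.~Weinberger, ``Inequalities for the $L_1$ deviation of the empirical distribution,'' Hewlett-Packard Labs, Tech. Rep., 2003.

\end{thebibliography}

\end{document}
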